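\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\modsym}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Poincar\'e pairing and an energy estimate]{The Gaussian law for the Poincar\'e pairing from an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a non-zero real harmonic $1$-form on a compact hyperbolic surface. Petridis and Risager showed that its normalized periods along closed geodesics, ordered by length, are asymptotically Gaussian. We give a short proof based on integration by parts. It uses no spectral theory, zeta function or dynamics, and it yields the prime geodesic theorem at the same time.
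\end{abstract}
\maketitle

\section{Introduction}

Let $X=\G\backslash\HH$ be a compact hyperbolic surface, where $\HH$ is the upper half-plane and $\G=\pi_1(X)\subset\mathrm{PSL}_2(\R)$. A real harmonic $1$-form $\alpha\neq0$ on $X$ defines a homomorphism $\G\to\R$, the Poincar\'e pairing
$$\modsym{\g}{\alpha}=\int_z^{\g z}\alpha ,$$
which does not depend on $z\in\HH$. The non-trivial conjugacy classes $\{\g\}$ of $\G$ correspond to the oriented closed geodesics, and we order them by the length $l(\g)$. The prime geodesic theorem \cite{huber} says that asymptotically $e^x/x$ of them have length at most $x$. Write $\norm{\alpha}^2=\int_X\abs{\alpha}^2d\mu$, where $\mu$ is the hyperbolic area. The purpose of this article is to give an elementary proof of the main theorem of Petridis and Risager \cite{PR1}.

\begin{theorem}\label{main}
Put
$$[\g,\alpha]=\sqrt{\frac{\vol(X)}{2\norm{\alpha}^2\,l(\g)}}\,\modsym{\g}{\alpha}.$$
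For $-\infty\le a<b\le\infty$ we have, as $x\to\infty$,
$$\frac{\#\{\{\g\}\mid l(\g)\le x,\ a\le[\g,\alpha]\le b\}}{\#\{\{\g\}\mid l(\g)\le x\}}\to\frac1{\sqrt{2\pi}}\int_a^be^{-t^2/2}\,dt .$$
The same holds if only primitive classes are counted.
\end{theorem}

The proof in \cite{PR1} finds all the moments by differentiating the Selberg zeta function and the resolvent along the characters $\chi(\g)=e^{i\e\modsym{\g}{\alpha}}$. The shortest earlier route that we know uses characteristic functions and the method of Phillips and Sarnak \cite{PS} and Katsuda and Sunada \cite{KS}, as developed in \cite{PR2}. It needs the spectral decomposition of the $\chi$-twisted Laplacian, the Selberg trace formula, the expansion of the lowest eigenvalue to second order in $\e$, and bounds on the rest of the spectrum that are uniform in $\e$.

We need none of these four ingredients. We sum the kernel $\exp(-e^{-r}\sinh^2(d/2))$, where $d$ is the hyperbolic distance, over $\G$ with weights $\chi(\g)$. After normalization the resulting theta series satisfies the damped wave equation
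$$\partial_r^2\Theta+(1+e^{-r})\partial_r\Theta=\Delta\Theta .$$
Integration by parts shows that its energy is $O(1/r)$, whatever the character. For large $r$ and small $\e$ it is therefore almost constant on a fundamental domain, and a first order differential equation shows that the constant is a Gaussian function of $\e\sqrt r$. On the other hand, the integral of $\Theta$ over the diagonal is a Laplace--Fourier transform of a measure that counts closed geodesics. Apart from calculus and basic hyperbolic geometry, we quote only Morrey's inequality and the continuity theorems for Fourier and Laplace transforms. In particular the prime geodesic theorem is not assumed.

\begin{remark}
Several of our tools come from earlier work. The characters $\chi$ and the function $\exp(i\e\int\alpha)$ are used as in \cite{PS,PR1}, and the unfolding in Lemma~\ref{diagonal} is Selberg's \cite{selberg}. Untwisted theta series of this kind appear in \cite{EGM}. Lax and Phillips \cite{LP} counted lattice points with the wave equation. Ratner \cite{ratner}, and Corso and Ravotti \cite{CR}, studied correlations and circle averages through second order differential equations. These three papers rely on spectral decompositions. The multiplier argument in Lemma~\ref{energy} is standard for damped waves, as is the principle that such waves behave like solutions of the heat equation, see \cite{matsumura,IN}. What we believe to be new is the use of this energy estimate, applied to $\Theta$, in place of the spectral side of the trace formula.
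\end{remark}

\begin{remark}
Gaussian laws for closed geodesics also follow from the thermodynamic formalism, see Lalley \cite{lalley} and Sharp \cite{sharp}. Cantrell and Sharp \cite{CS} give a direct argument with characteristic functions, based on Dolgopyat's estimates for transfer operators. Those methods allow variable curvature, and both they and the trace formula lead to local limit theorems. We make no claims in these directions.
\end{remark}

\section{The theta series}

Let $F$ be a compact fundamental polygon for $\G$, and put
$$V=\vol(X),\qquad c=\norm{\alpha}^2/V .$$
Throughout, $r\ge0$, $\tau=e^{-r}$ and $-1\le\e\le1$. A prime denotes $\partial/\partial r$, while the hyperbolic gradient $\nabla$ and the Laplacian $\Delta=\operatorname{div}\nabla$ act on $z$. Unless we say otherwise, implied constants depend only on $\G$, $F$ and $\alpha$. Let
\begin{equation}\label{u}
u=u(z,w)=\sinh^2\frac{d(z,w)}2=\frac{\abs{z-w}^2}{4\,\Im z\,\Im w}.
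\end{equation}
The disc $\{z\mid u(z,w)\le T\}$ has area $4\pi T$, and on functions of $u$ we have
\begin{equation}\label{radial}
\Delta=u(u+1)\partial_u^2+(2u+1)\partial_u ,
\end{equation}
see \cite[Chapter 1]{iwaniec}. We define
$$k(r,z,w)=\frac{\tau}{4\pi}e^{-\tau u(z,w)},\qquad
\Theta(r,z,w)=\sum_{\g\in\G}\chi(\g)\,k(r,z,\g w),$$
where $\chi(\g)=e^{i\e\modsym{\g}{\alpha}}$. The dependence on $\e$ is left out of the notation. The area formula gives
\begin{equation}\label{mass}
\int_\HH k(r,z,w)\,d\mu(z)=1 .
\end{equation}
A function $f$ on $\HH$ is called $\chi$-automorphic if $f(\g z)=\chi(\g)f(z)$ for all $\g\in\G$.

\begin{lemma}\label{bounded}
For $w\in F$ the series $\Theta$ and its termwise derivatives in $(r,z)$ converge absolutely, and locally uniformly in $(r,z,\e)$. The sum is $\chi$-automorphic in $z$, and $\Theta$, $\Theta'$ and $\abs{\nabla\Theta}$ are $O(1)$.
\end{lemma}

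\begin{proof}
If $d(z,\g w)\le\rho$, then $\g F$ lies in the disc of radius $\rho+\operatorname{diam}F$ about $z$. Comparing areas, we see that $u(z,\g w)\le T$ for only $O(1+T)$ elements $\g$.

Let $z$ range over a compact set, and let the constants depend for the moment on this set and on the order of differentiation. By \eqref{u}, each partial derivative of $u$ in $z$ is $O(1+u)$, uniformly in the second variable. As $\tau\le1$, a derivative of $k$ of order $n\geq0$ in $(r,z)$ is $O((1+\tau u)^nk)=O(\tau e^{-\tau u/2})$. Grouping the $\g$ with $j-1\le\tau u(z,\g w)<j$, we bound the differentiated series by a constant times
$$\sum_{j\ge1}\tau(1+j/\tau)e^{-j/2}=O(1).$$
Automorphy follows by reindexing the sum. It extends the bounds for $\Theta$, $\Theta'$ and $\abs{\nabla\Theta}$ from $z\in F$ to all $z$.
\end{proof}

For $\g\ne1$ let $\g_0$ be the primitive element of which $\g$ is a positive power, and put $q(\g)=\sinh^2(l(\g)/2)$. Sums over $\{\g\}$ omit the identity.

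\begin{lemma}\label{diagonal}
We have
$$\int_F\Theta(r,w,w)\,d\mu(w)=\frac{\tau V}{4\pi}+\frac14\sqrt{\frac\tau\pi}\,\sum_{\{\g\}}\chi(\g)\frac{l(\g_0)}{\sqrt{q(\g)}}\,e^{-\tau q(\g)} .$$
\end{lemma}

\begin{proof}
The identity gives the first term. The conjugates of $\g\neq1$ together give $\chi(\g)$ times the integral of $k(r,w,\g w)$ over a fundamental domain of the centralizer $\langle\g_0\rangle$. Choose coordinates in which $\g w=e^{l(\g)}w$, and write $w=\eta(\xi+i)$. Such a domain is $\xi\in\R$, $1\le\eta<e^{l(\g_0)}$. Moreover $d\mu=d\xi\,d\eta/\eta$, and $u(w,\g w)=q(\g)(1+\xi^2)$ by \eqref{u}. The integral is therefore
\[\frac{\tau\,l(\g_0)}{4\pi}\int_\R e^{-\tau q(\g)(1+\xi^2)}d\xi=\frac{\tau\,l(\g_0)}{4\pi}\sqrt{\frac{\pi}{\tau q(\g)}}\;e^{-\tau q(\g)} .\qedhere\]
\end{proof}

\section{The damped wave equation}

In this section and the next we fix $w\in F$ and regard $\Theta$ as a function of $r$ and $z$. Since $\tau'=-\tau$, we have $k'=(\tau u-1)k$ and $k''=(\tau^2u^2-3\tau u+1)k$. Hence, by \eqref{radial},
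$$k''+(1+\tau)k'=\bigl(\tau^2u(u+1)-\tau(2u+1)\bigr)k=\Delta k .$$
Summing over $\G$ gives
\begin{equation}\label{wave}
\Theta''+(1+\tau)\Theta'=\Delta\Theta .
\end{equation}
Let $(\cdot,\cdot)$ and $\norm{\cdot}$ be the inner product and norm of $L^2(F,\mu)$. If $f$ and $g$ are smooth and $\chi$-automorphic, then $\bar g\,\nabla f$ is a vector field on $X$. Its divergence has integral zero, which is Green's formula
\begin{equation}\label{green}
(\Delta f,g)=-(\nabla f,\nabla g)=(f,\Delta g).
\end{equation}

\begin{lemma}\label{energy}
The energy $E(r)=\norm{\Theta'}^2+\norm{\nabla\Theta}^2$ is $O(1/(1+r))$.
\end{lemma}

\begin{proof}
Put $B(r)=\Re(\Theta',\Theta)+\frac12(1+\tau)\norm{\Theta}^2$. From \eqref{wave} and \eqref{green} we get
$$E'=-2(1+\tau)\norm{\Theta'}^2,\qquad B'=\norm{\Theta'}^2-\norm{\nabla\Theta}^2-\tfrac12\tau\norm{\Theta}^2 .$$
Thus $(rE+B)'\le2(1-r)\norm{\Theta'}^2\le0$ for $r\ge1$. Both $E$ and $B$ are $O(1)$ by Lemma~\ref{bounded}, so $rE=O(1)$ as well.
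\end{proof}

\section{The limit as $r\to\infty$}

We shall use Morrey's inequality: a smooth function $f$ on $X$ satisfies
\begin{equation}\label{morrey}
\sup_X\Bigl|f-\frac1V\int_Xf\,d\mu\Bigr|\le C_X\Bigl(\int_X\abs{\nabla f}^4d\mu\Bigr)^{1/4}.
\end{equation}
Indeed, in a coordinate disc $f(z)$ differs from the mean of $f$ by at most a constant times the integral of $\abs{\nabla f(\zeta)}/\abs{z-\zeta}$ over the disc \cite[Lemma 7.16]{GT}. H\"older's inequality and a finite cover of the connected surface $X$ give \eqref{morrey}.

\begin{theorem}\label{limit}
Let $R\to\infty$ and $\e\to0$ in such a way that $c\e^2R\to\lambda\in[0,\infty)$. Then $\Theta(R,w,w)\to e^{-\lambda}/V$ for every $w\in F$.
\end{theorem}

\begin{proof}
The function $\psi(z)=\exp(i\e\int_w^z\alpha)$ is $\chi$-automorphic and has modulus $1$. Since $\alpha$ is harmonic,
$$\psi(w)=1,\qquad\abs{\nabla\psi}=O(\abs\e),\qquad\Delta\psi=-\e^2\abs\alpha^2\psi .$$
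Put $m(r)=(\Theta,\psi)$ and $\delta(r)=(1+r)^{-1/4}+\abs\e$. Lemmas \ref{bounded} and \ref{energy} give $\int_F\abs{\nabla\Theta}^4d\mu=O(E)=O(1/(1+r))$. So the gradient of $\Theta\bar\psi$, which is a function on $X$, has $L^4$-norm $O(\delta)$. By \eqref{morrey} and the bound $\abs{m'}\le\sqrt{VE}$,
\begin{equation}\label{flat}
\Theta\bar\psi=m/V+O(\delta),\qquad m'=O(\delta).
\end{equation}

Now take the inner product of \eqref{wave} with $\psi$. By \eqref{green} and \eqref{flat},
$$m''+(1+e^{-r})m'=-\e^2\int_X\abs\alpha^2\,\Theta\bar\psi\,d\mu=-c\e^2m+O(\e^2\delta).$$
Hence $M=m+m'$ satisfies
$$M'+c\e^2M=-e^{-r}m'+O(\e^2\delta).$$
Multiplying by $e^{c\e^2(r-R)}\le1$ and integrating over $0\le r\le R$, we find
\begin{equation}\label{ode}
\bigl|M(R)-e^{-c\e^2R}M(0)\bigr|\le\int_0^\infty e^{-r}\abs{m'(r)}\,dr+O\bigl(\e^2R^{3/4}+\abs\e^3R\bigr).
\end{equation}
The last term tends to $0$ because $\e^2R$ is bounded. For $\e=0$, unfolding and \eqref{mass} give $m(r)=1$ for all $r$. By continuity in $\e$, we have $m(r)\to1$ and $m'(r)\to0$ for each fixed $r$ as $\e\to0$. Thus $M(0)\to1$, and the integral in \eqref{ode} tends to $0$ by dominated convergence, as $m'=O(1)$. Therefore $M(R)\to e^{-\lambda}$. Finally, \eqref{flat} at $z=w$ gives $\Theta(R,w,w)=M(R)/V+o(1)$.
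\end{proof}

\section{Counting the geodesics}

It remains to pass from transforms to counting functions. We use the two classical continuity theorems \cite[XV.3, Theorem 2, and XIII.1, Theorem 2a]{feller} in the following form. Let $\nu_x$ and $\nu$ be positive measures, with $\nu$ free of atoms, and let $x\to\infty$.
\begin{enumerate}
\item If they are finite measures on $\R$ and $\int e^{itv}d\nu_x(v)\to\int e^{itv}d\nu(v)$ for all real $t$, then $\nu_x(I)\to\nu(I)$ for every interval $I$, bounded or not.
\item If they are measures on $[0,\infty)$ and $\int e^{-sy}d\nu_x(y)\to\int e^{-sy}d\nu(y)<\infty$ for all $s>0$, then $\int_{[0,1]}g\,d\nu_x\to\int_{[0,1]}g\,d\nu$ for every continuous $g$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be the standard Gaussian measure, and put
$$T=\sinh^2(x/2)\sim e^x/4,\qquad y_\g=\frac{q(\g)}T,\qquad v_\g=\frac{\modsym\g\alpha}{\sqrt{2cx}} .$$
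Fix $s>0$ and $t\in\R$, and take $R=\log(T/s)$ and $\e=t/\sqrt{2cx}$. Then $c\e^2R\to t^2/2$ as $x\to\infty$. By Theorem \ref{limit} and bounded convergence, $\int_F\Theta(R,w,w)\,d\mu(w)\to e^{-t^2/2}$. By Lemma \ref{diagonal} with $\tau=s/T$, this says that
$$e^{-x}\sum_{\{\g\}}\frac{l(\g_0)}{\sqrt{y_\g}}\,e^{-sy_\g}e^{itv_\g}\to\sqrt{\frac\pi s}\;e^{-t^2/2}.$$
For each $s>0$ and each interval $I$, statement (i) now gives
$$e^{-x}\sum_{\{\g\},\ v_\g\in I}\frac{l(\g_0)}{\sqrt{y_\g}}\,e^{-sy_\g}\to\Phi(I)\sqrt{\frac\pi s}=\Phi(I)\int_0^\infty e^{-sy}\frac{dy}{\sqrt y}.$$
We fix $I$ and apply (ii) with $g(y)=\sqrt y$. Since $y_\g\le1$ means $l(\g)\le x$, we obtain
\begin{equation}\label{weighted}
e^{-x}\sum_{\substack{\{\g\},\ v_\g\in I\\ l(\g)\le x}}l(\g_0)\to\Phi(I).
\end{equation}

We now remove the weights. The lengths of closed geodesics are bounded below, so \eqref{weighted} with $I=\R$ shows that $O(e^x)$ primitive classes have length at most $x$. Hence only $O(xe^{x-\sqrt x})=o(e^x/x)$ classes have $l(\g)\le x$ and $l(\g_0)\le x-\sqrt x$. We may discard these, both from \eqref{weighted} and from the count below. For $x\ge4$ the remaining classes are primitive, and they satisfy, uniformly,
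$$l(\g_0)=l(\g)=x(1+o(1)),\qquad[\g,\alpha]=v_\g\sqrt{x/l(\g)}=v_\g(1+o(1)).$$
Given $\eta>0$, for large $x$ the condition $a\le[\g,\alpha]\le b$ on such a class follows from $a+\eta\le v_\g\le b-\eta$ and implies $a-\eta\le v_\g\le b+\eta$. Applying \eqref{weighted} to these two intervals and letting $\eta\to0$, we get
$$\#\{\{\g\}\mid l(\g)\le x,\ a\le[\g,\alpha]\le b\}=\bigl(\Phi((a,b))+o(1)\bigr)\frac{e^x}x,$$
whether we count all classes or only the primitive ones. The case $a=-\infty$, $b=\infty$ is the prime geodesic theorem, and dividing by it completes the proof.
\end{proof}

\begin{remark}
Let $\alpha_1,\dots,\alpha_n$ be orthonormal real harmonic $1$-forms. Theorem \ref{main} applies to all their non-zero linear combinations. By the Cram\'er--Wold theorem, the vector $([\g,\alpha_1],\dots,[\g,\alpha_n])$ is therefore asymptotically standard Gaussian in $\R^n$. The real and imaginary parts of a holomorphic $1$-form are orthogonal and have equal norms, so this also gives the two-dimensional Gaussian law indicated at the end of \cite{PR1}.
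\end{remark}

\end{document}
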